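\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\title{The optimal resolving radius in fluorescence diffuse optical imaging of cell membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a cell can be if its membrane is to be resolved by fluorescence diffuse optical tomography under applied currents. The model is not linearized, and all currents and estimators are allowed. For a deformed disk we find the resolution threshold of every Fourier mode, in an optimal range of deformations. The minimal radius for the mode $p\ge2$ is of order $\SNR^{-1/(2p)}$, with an explicit constant. For cells of arbitrary shape and clusters of cells, in any dimension, we find the order of the best reconstruction error, uniformly in their size.
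\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30, 62C20.}

\tableofcontents

\section{Introduction}

An electric field applied to a cell creates a potential jump across its membrane. Voltage-sensitive dyes turn this jump into a fluorescent signal \cite{GLW}. When the cell lies in a scattering medium, the signal diffuses before it is detected, and the fine details of the membrane are strongly damped.

Ammari, Garnier and Giovangigli \cite{AGG} modeled this experiment and studied its resolution for a planar cell of radius $R+\epsilon h(\theta)$. Their main result \cite[Theorem 4.14]{AGG} is a formula for the smallest $R$ at which least squares recovers the $p$th Fourier mode of $h$, at a given signal-to-noise ratio $\SNR=(\epsilon/\sigma)^2$. It concerns the linearized problem, under the assumption $\epsilon^2\ll\sigma$, for band-limited $h$ and for $|k|R\ll1$, where $k$ is the diffusive wave number. For the best choice of current, the formula gives a radius of order $\SNR^{-1/(2p+2)}$. We know of no later improvement.

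Related linearized analyses in conductivity and wave imaging are given in \cite{AGS,ACZ}, and the resolution of a sampling indicator for obstacles is studied in \cite{ZZ}. In electrical impedance tomography, inclusions are determined with logarithmic stability \cite{AD}, this type of modulus is unavoidable \cite{DR}, and a statistical theory is available for smooth conductivities \cite{AN}. These works do not treat membrane fluorescence.

This paper has three goals: to find the resolution threshold of the nonlinear problem over all currents and estimators, to find the range of deformations in which it holds, and to treat cells that are not close to a disk.

The results are as follows. Proposition \ref{expansion} expands the data of a deformed disk, with a remainder that is as small in $R$ as the signal at each angular frequency. Theorem \ref{main}, our main result, identifies the threshold for the mode $p$ as $\SNR\,\cG_p(R)=1$, where $\cG_p$ is the explicit function (\ref{Gp}). It is uniform in $p$ and $R$, and needs neither $|k|R\ll1$ nor a band limit. By Corollary \ref{radius}, the minimal resolving radius is asymptotically $(c_p\SNR)^{-1/(2p)}$ for $p\ge2$. The assumption $\epsilon^2\ll\sigma$, which at this threshold means $\epsilon\ll R^p$, is replaced by $\epsilon M^2\ll R$, where $M$ is an a priori bound on $h$. Proposition \ref{sharp} shows that this condition cannot be relaxed. Finally, Theorem \ref{general} treats membranes of class $\mathcal C^s$ with unknown position, shape and number of components. Their minimax Hausdorff error is of order $R(\log R/\log\sigma)^s$.

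\section{Governing model}

\subsection{Electrical model}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain and let $C\Subset\Omega$ be the cell. A current is a complex function $g\in L^2(\partial\Omega)$ of mean zero, and $\|g\|^2$ is the mean of $|g|^2$. It generates a potential $u$, unique up to a constant, such that
\begin{equation}\label{u}
\Delta u=0\ \text{in }\Omega\setminus\partial C,\qquad
[\partial_\nu u]=0,\ \ [u]=\beta\partial_\nu u\ \text{on }\partial C,\qquad
\partial_\nu u=g\ \text{on }\partial\Omega .
\end{equation}
Here $\beta>0$, and $[\cdot]$ is the outer trace minus the inner one. We write $H$ for the harmonic function of mean zero with Neumann data $g$.

\subsection{Optical data}

The dye concentration is proportional to $[u]$. The excitation fluences solve $(-\Delta+k^2)\Phi=0$, with $k\in\mathbb C\setminus\{0\}$. By \cite[Proposition 4.1]{AGG}, the outgoing light intensities give the numbers $\gamma\int_{\partial C}[u]\Phi\Phi'ds$ for all pairs of such solutions. The known constant $\gamma\ne0$ is $\tilde\gamma\delta$ in the notation of \cite{AGG}.

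In \cite{AGG}, $\Phi$ and $\Phi'$ run over the functions $J_n(ikr)e^{-in\theta}$, and each number is corrupted by an independent complex Gaussian error of variance $\sigma^2$. Up to unimodular factors, these functions are the Fourier coefficients of $\omega\mapsto e^{kx\cdot\omega}$ on the unit circle. We keep this noise model and write it in a form valid in any dimension. Let $\mathcal Y=L^2(\mathbb S^{d-1}\times\mathbb S^{d-1})$, with the uniform probability measure, and put
\[
\cI_Cg=\gamma\int_{\partial C}[u]\,E(x)\,ds(x)\in\mathcal Y,\qquad
E(x)=e^{kx\cdot\zeta},\quad\zeta=\omega+\omega'.
\]
One observes $\cI_Cg+\sigma W$, where $W$ is circular complex Gaussian white noise: $\mathbb E|\langle W,y\rangle|^2=\|y\|^2$ for $y\in\mathcal Y$. Unlike \cite{AGG}, we use no voltage measurement.

\subsection{Model assumptions}\label{assumptions}

Fix $s\ge2$, $L>0$, $r_0>0$ and $0<R_0<\min(r_0,1)$. For integer $s$, $\mathcal C^s$ stands for $\mathcal C^{s-1,1}$. A nonempty set $B=\{F<0\}$ is an \emph{admissible shape} if $\mathbb R^d\setminus\overline B$ is connected and
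\[
\|F\|_{\mathcal C^s(\mathbb R^d)}\le L,\qquad |F|+|\nabla F|\ge1/L,\qquad F(\xi)\ge1/L\ \text{ for }|\xi|\ge1 .
\]
It need not be connected. An \emph{admissible cell of size} $R\le R_0$ is a set $C=x_0+RB$, with $x_0\in\Omega$ and $\dist(x_0,\partial\Omega)\ge r_0$. We use the variable $\xi=(x-x_0)/R$, and write $\Sigma=\partial B$ and $\lambda=R/\beta$. The jump $w=[u]$ then satisfies $\partial_\nu u=\lambda w$ on $\Sigma$.

The constants $K$ and $c$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters above. They never depend on $R$ or on the mode number, unless indicated.

We use the following standard consequences of the uniform $\mathcal C^{1,1}$ bound. The surface $\Sigma$ has a tubular neighborhood of fixed width, and $|F|\asymp\min(1,\dist(\cdot,\Sigma))$. Each component of $B$ has connected boundary and contains a ball of fixed radius. The admissible surfaces form a compact set for the Hausdorff distance $d_H$. If two of them, possibly translated, are at a small distance $\rho$, then the nearest-point projection $T:\Sigma_1\to\Sigma_2$ is bi-Lipschitz, and
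\begin{equation}\label{T}
|T\xi-\xi|\le\rho,\qquad|\nu_2\circ T-\nu_1|+|\mathrm{Jac}\,T-1|\lesssim\rho^{1/2}.
\end{equation}

\section{Forward problem}

\subsection{Expression of the potential jump}

Let $\Gamma$ be the fundamental solution of $\Delta$, and let $\Gamma(x-x')+\mathcal N_0(x,x')$ be the symmetric Neumann function of $\Omega$. Denote by $\mathcal S,\mathcal D,\cK,\cK^*$ the usual layer operators on $\Sigma$ for the rescaled kernel $\Gamma(\xi-\xi')+R^{d-2}\mathcal N_0(x,x')$. A subscript $0$ refers to the kernel $\Gamma$ alone. Thus
\[
\mathcal Dw|_\pm=(\mp\tfrac12+\cK)w,\qquad\partial_\nu\mathcal S\varphi|_\pm=(\pm\tfrac12+\cK^*)\varphi .
\]
The kernel of $\cK^*-\cK_0^*$ is Lipschitz and of size $O(R^{d-1})$, so we let $R=0$ stand for free space. We recall from classical potential theory \cite{Mi} that $\mathcal S_0$ and $\cK_0^*$ map $\mathcal C^0(\Sigma)$ into $\mathcal C^{1/2}(\Sigma)$. Also, on each side of $\Sigma$, $\|\nabla\mathcal S_0\varphi\|_{\mathcal C^{1/2}}\lesssim\|\varphi\|_{\mathcal C^{1/2}}$. These bounds are uniform over admissible shapes.

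Let $P$ subtract from a function its mean on each component of $\Sigma$. Let $\Lambda=P\Lambda P$ be the Neumann-to-Dirichlet map of $B$, which is symmetric. Set
\[
\cA=\tfrac12+\cK^*+\lambda\Lambda,\qquad\cB=\cA^{-1}P .
\]

\begin{prop}\label{rep}
Let $R\in[0,R_0]$ and $\lambda\in[0,R_0/\beta]$ vary independently.

{\rm(i)} $\cA$ and $\cA^{-1}$ are uniformly bounded on $\mathcal C^0(\Sigma)$ and on $\mathcal C^{1/2}(\Sigma)$.

{\rm(ii)} If $T$ is as in (\ref{T}), for two cells of the same size, then
\[
\|(\cB_2\phi)\circ T-\cB_1\phi\|_\infty\lesssim\rho^{1/3}\|\phi\|_\infty+\rho\|\nabla\phi\|_\infty .
\]

{\rm(iii)} For $\lambda>0$, the jump $w$ created by the background potential $H$ satisfies $Pw=w$ and
\begin{equation}\label{dual}
\int_\Sigma w\,\phi\,ds=\int_\Sigma H\,\cB\phi\,ds\qquad\text{for all }\phi\in\mathcal C^0(\Sigma).
\end{equation}
In particular, $\|w\|_{L^1(\Sigma)}\lesssim\sup_\Sigma|H|$.
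\end{prop}

\begin{proof}
The Fredholm operator $\mathcal M=\frac12-\cK_0^*+(I-P)$ is injective. Indeed, if $\mathcal M\chi=0$, integration over the components of $\Sigma$ gives $P\chi=\chi$. Then $\mathcal S_0\chi$ is locally constant on $\overline B$, so $\int|\nabla\mathcal S_0\chi|^2=-\int_\Sigma\overline\chi\,\mathcal S_0\chi=0$ and $\chi=0$. Hence $\Lambda=-P\mathcal S_0\mathcal M^{-1}P$, and $\cA-\frac12$ maps $\mathcal C^0$ into $\mathcal C^{1/2}$.

The functions $\cA\varphi$ and $\varphi$ have the same integral on each component. Suppose that $\cA\varphi=0$, so that $P\varphi=\varphi$. Let $v=\mathcal S\varphi$ outside $B$. Inside $B$, let $v$ be $\mathcal S\varphi$ plus the harmonic function with Neumann data $\varphi$ and trace $\Lambda\varphi$. Both normal derivatives of $v$ equal $(\frac12+\cK^*)\varphi=-\lambda\Lambda\varphi=\lambda[v]$. Moreover, $v$ has zero Neumann data on the outer boundary, or decays at infinity if $R=0$. Green's formula gives $\int|\nabla v|^2+\lambda\int_\Sigma|[v]|^2=0$. The exterior is connected, so $\mathcal S\varphi$ is constant there, and then also in $B$. Thus $\varphi=0$, and $\cA$ is invertible.

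Now pull back the operators on $\Sigma_2$ by $T$. Where $|\xi-\xi'|\le\rho^{1/2}$, the kernels of $\cK_0^*$ and $\mathcal S_0$ contribute $O(\rho^{1/2}|\log\rho|)$ to the operator norm on $\mathcal C^0$. Elsewhere, by (\ref{T}), the kernels for the two surfaces differ by $O(\rho^{1/2}|\xi-\xi'|^{1-d})$. So $\cK^*$, $\mathcal S_0$ and $P$ change by $O(\rho^{1/3})$ in norm. They are also continuous in $(x_0,R)$. By compactness, $\mathcal M^{-1}$ and then $\cA^{-1}$ are uniformly bounded on $\mathcal C^0$. The smoothing property of $\cA-\frac12$ completes (i), and the resolvent identity gives (ii).

For (iii), the flux of $u$ through each component vanishes, so $Pw=w$. Up to a constant, $u=H-\mathcal Dw$. The inner trace of $u$ is therefore $H-(\frac12+\cK)w$, and it is also $\lambda\Lambda w$ plus a locally constant function. Integrating this equality against $\cB\phi=P\cB\phi$ gives (\ref{dual}).
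\end{proof}

\subsection{Data of symmetric cells}

Rapidly oscillating boundaries are a classical source of instability \cite{Al}, and regular polygons are known to share their low-order moments \cite{KK}. The next lemma combines these ideas. It requires no symmetry of $\Omega$.

\begin{lem}\label{sym}
Fix $r_1\in(R_0,r_0)$. Let $B_1$ be an admissible shape, invariant under the rotation by $2\pi/n$ in the plane of the first two coordinates. Let $B_2$ be an admissible shape obtained from $B_1$ by a rotation in that plane. Then the cells $C_j=x_0+RB_j$ satisfy
\[
\|\cI_{C_1}-\cI_{C_2}\|\lesssim R^{d-1}(R/r_1)^n ,
\]
uniformly in $n$.
\end{lem}

\begin{proof}
Let $w_j[U]$ be the jump on $\Sigma_j$ created in free space by a harmonic background $U$. Let $U$ and $\phi$ be polynomials, with $U$ harmonic, whose degrees add up to less than $n$. When $B_1$ is rotated by the angle $t$, the number $\int w[U]\phi\,ds$ is a trigonometric polynomial in $t$ of degree less than $n$. It has period $2\pi/n$, so it is constant. The same holds with $\partial_\nu U'$ in place of $\phi$, for a harmonic polynomial $U'$ with $\deg U+\deg U'<n$.

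Fix $r_1<r_2<r_3<r_0$, and let $U,U'$ be harmonic and $O(1)$ in $|x-x_0|<r_3$. Their homogeneous parts of degree $j$, with their $\xi$-gradients, are $O((R/r_2)^j)$ for $|\xi|\le1$. So are those of $E$. Summing over total degrees at least $n$, and using Proposition \ref{rep}, we obtain
\begin{equation}\label{free}
\Big\|\int_{\Sigma_1}w_1[U]\phi\,ds-\int_{\Sigma_2}w_2[U]\phi\,ds\Big\|\lesssim(R/r_1)^n
\quad\text{for }\phi=E\text{ and }\phi=\partial_\nu U'.
\end{equation}

Let $u$ solve (\ref{u}) for $C_1$, with $\|g\|=1$ and jump $w$. The function $U=u+\mathcal D_0w=H-(\mathcal D-\mathcal D_0)w$ is harmonic in $\Omega$ and $O(1)$ in $|x-x_0|<r_3$, and $w=w_1[U]$. Subtracting from $U$ the free-space double layer of $w_2[U]$ on $\Sigma_2$ gives a solution of (\ref{u}) for $C_2$, with some current $\tilde g$. Apply (\ref{free}) with $U'(x)=\partial_{\nu(y)}\Gamma(y-x)$, $y\in\partial\Omega$. This gives $\|\tilde g-g\|\lesssim(R/r_1)^n$. With $\phi=E$, it gives $\|\cI_{C_1}g-\cI_{C_2}\tilde g\|\lesssim R^{d-1}(R/r_1)^n$. Since $\|\cI_{C_2}\|\lesssim R^{d-1}$, the lemma follows.
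\end{proof}

\section{Inverse problem}

\subsection{Problem formulation}\label{formulation}

An \emph{experiment} is a finite family of currents $g_j$, chosen in advance, with $\sum\|g_j\|^2\le1$. Its outcome is $Y_j=\cI_Cg_j+\sigma W_j$, with independent noises. The experiment of \cite{AGG} consists of one current $e^{iz\theta}$. An estimator is any measurable function of the outcome.

Our lower bounds use two classical facts.
\begin{itemize}
\item \emph{Two-point bound} \cite[Chapter 2]{Ts}. If $\|\cI_{C_1}-\cI_{C_2}\|\le\sigma/2$, the two laws of the outcome have Kullback--Leibler divergence at most $1/4$, hence total variation distance at most $1/2$. If a quantity takes values at distance $\Delta$ on these cells, then any estimator of it has mean error at least $\Delta/4$ on one of them.
\item \emph{Van Trees inequality} \cite{GL}. If a smooth family of laws indexed by $x\in[-X,X]$ has Fisher information at most $I$, then any estimator of $x$ has maximal mean square error at least $(I+\pi^2/X^2)^{-1}$. Here the information is $2\sigma^{-2}\sum_j\|\partial_x\cI g_j\|^2$.
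\end{itemize}

\subsection{Resolution of a perturbed disk}

In this subsection $\Omega$ is the unit disk, $R_0<1$ is arbitrary, and
\[
C=\{r<R+\epsilon h(\theta)\},\qquad\eta=\epsilon h/R .
\]
Constants depend only on $k,\beta,\gamma$ and $R_0$. Write $e_n=e^{in\theta}$. For $j=0,1$, let $A^j$ be the Banach algebra with norm $\|h\|_j=\sum(1+|n|)^j|\hat h(n)|$. By Bernstein's theorem, $\mathcal C^{1,\alpha}\subset A^1$ for $\alpha>1/2$. We also set
\[
D_n=2\lambda+|n|(1-R^{2|n|}),\qquad
l^*=\begin{cases}|l|&\text{if }|l|\ge2,\\|l|+2&\text{if }|l|\le1.\end{cases}
\]

\subsubsection{Expansion of the data}

Parametrize $\Sigma$ by $\xi(\theta)=(1+\eta)e^{i\theta}$, with speed $J=((1+\eta)^2+\eta'^2)^{1/2}$. Define
\begin{gather*}
G_\eta(\theta,\theta')=\frac1{2\pi}\log\frac{|\xi(\theta)-\xi(\theta')|}{|1-R^2\xi(\theta)\overline\xi(\theta')|},\\
\cT_\eta w=\lambda Jw+\widehat{Jw}(0)\,J+\partial_\theta\int_0^{2\pi}G_\eta(\theta,\theta')w'(\theta')\,d\theta'.
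\end{gather*}
We extend these formulas to complex $\eta$ by setting $\overline\xi=(1+\eta)e^{-i\theta}$. The operator $\cT_\eta$ is symmetric for the pairing $\int vw\,d\theta$.

\begin{lem}\label{holo}
There is $\kappa_0\in(0,1/2)$, with $(1+2\kappa_0)R_0<1$, such that the following holds for $\|\eta\|_1<2\kappa_0$ and $0\le R\le R_0$. The operator $\cT_\eta:A^1\to A^0$ is holomorphic in $\eta$, has a uniformly bounded inverse, and differs by $O(R)$ from its value at $R=0$. If $\eta$ is real and $\mathcal C^2$, the jump created by $g=e_z$ satisfies
\begin{equation}\label{Tw}
\cT_\eta w=\frac{R^{|z|}}{iz}\,\partial_\theta\big((1+\eta)^{|z|}e_z\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\cT_0e_n=\frac12D_ne_n$ for $n\ne0$, and $\cT_0e_0=(1+\lambda)e_0$. So $\cT_0^{-1}$ is uniformly bounded. For functions of two angles, put
\[
\|G\|_*=\sum_{a,b}|\hat G(a,b)|+\sup_b\sum_a|a|\,|\hat G(a,b)|.
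\]
This is a Banach algebra norm, and $w\mapsto\partial_\theta\int Gw'$ has norm at most $2\pi\|G\|_*$ from $A^1$ to $A^0$. Write
\[
\frac{\xi(\theta)-\xi(\theta')}{e^{i\theta}-e^{i\theta'}}=1+\Theta .
\]
Then $\Theta$ is linear in $\eta$. For $\eta=e_n$ it is, up to sign, a sum of $|n+1|$ distinct monomials $e^{i(a\theta+b\theta')}$ with $a+b=n$ and $|a|\le|n|$. Hence $\|\Theta\|_*\le2\|\eta\|_1$, and the same holds for $\overline\xi$. Also, $(1-R^2e^{\pm i(\theta-\theta')})^{-1}$ is bounded in $\|\cdot\|_*$. Expanding the logarithms shows that $G_\eta-G_0$ is holomorphic in $\eta$ and Lipschitz in $R$, with $\|G_\eta-G_0\|_*\lesssim\|\eta\|_1$. Since $J$ is holomorphic with values in $A^0$, the first assertion follows by a Neumann series.

By elliptic regularity, $w\in\mathcal C^{1,\alpha}$ for all $\alpha<1$. Since $[\partial_\nu u]=0$, the field $\nabla u$ has a continuous stream function $\tilde u$. Its derivative along $\Sigma$ is $\lambda w$, and $[\partial_\nu\tilde u]=-dw/ds$. On the outer boundary, $\tilde u$ equals, up to a constant, the conjugate $\tilde H=R^{|z|}|\xi|^{|z|}e_z/(iz)$ of $H$. Up to a constant, $G_\eta$ is the Dirichlet Green function of the rescaled domain. Thus $\tilde u=\tilde H-\int G_\eta w'+\mathrm{const}$ on $\Sigma$. Differentiating in $\theta$, and using $\int Jw=0$, gives (\ref{Tw}).
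\end{proof}

With $I_q$ the modified Bessel function, we have
\[
E(re^{i\theta})=\sum_qE_q(r)e^{iq\theta},\qquad
E_q(r)=I_q(kr|\zeta|)e^{-iq\arg\zeta}=\sum_jr^jE_{j,q}.
\]
Here $j\ge|q|$, $j\equiv q\bmod2$, and $\sum_q\|E_{j,q}\|\le(2|k|)^j/j!$. The vector $E_{j,q}$ lies in the space $\mathcal Y_q$ of functions that are multiplied by $e^{-iqt}$ when $\omega$ and $\omega'$ are rotated by $t$. These spaces are mutually orthogonal.

Write $\cI_\eta=\cI_C=\sum_l\cI^{(l)}_\eta$, where $\cI^{(l)}_\eta e_z$ is the component of $\cI_\eta e_z$ in $\mathcal Y_{-l-z}$. Replacing $\eta$ by $\eta(\cdot+t)$ multiplies $\cI_\eta^{(l)}$ by $e^{ilt}$. Define $\cQ[h]=\sum_l\hat h(l)\cQ_l$ by
\begin{gather}
\cQ_le_z=\frac{4\pi\gamma R^{|z|}}{D_z}\big(RE_q'(R)+b_{z,q}E_q(R)\big),\qquad q=-l-z,\label{Q}\\
b_{z,q}=\frac{|q|(1-R^{2|q|})-zq\,(1+R^{2|q|}+2\lambda/|z|)}{D_q}.\notag
\end{gather}

\begin{prop}\label{expansion}
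If $\|\eta\|_1\le\kappa\le\kappa_0$, then for every $l\in\mathbb Z$,
\[
\big\|\cI^{(l)}_\eta-\cI_0^{(l)}-\epsilon\hat h(l)\cQ_l\big\|\lesssim\kappa^2R\,\big((1+\kappa)R\big)^{l^*}.
\]
\end{prop}

\begin{proof}
Put $n=|z|$ and $\psi=\cT_\eta^{-1}(J(1+\eta)^je_q)$. The constant term of $E$ does not contribute to the data, because $\int Jw=0$. By (\ref{Tw}) and the symmetry of $\cT_\eta$,
\begin{equation}\label{series}
\cI_\eta e_z=\gamma\sum_{j\ge1}\sum_qR^{1+n+j}m_{z,j,q}E_{j,q},\qquad
m_{z,j,q}=\frac iz\int_0^{2\pi}\psi'\,(1+\eta)^ne_z\,d\theta .
\end{equation}
By Lemma \ref{holo}, $\psi$ is holomorphic in $\eta$, with $\|\psi\|_1\lesssim2^j$. In particular, (\ref{series}) extends $\cI_\eta$ holomorphically to complex $\eta$.

By rotation, the linear part of $m_{z,j,q}$ is a multiple of $\hat\eta(l)$, where $l=-z-q$. Let a dot denote the derivative at $0$ in the direction $\eta=e_l$. Then $\dot J=\eta$ and
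\[
\dot G=\frac{\eta(\theta)+\eta(\theta')}{4\pi}\sum_{a\in\mathbb Z}R^{2|a|}e^{ia(\theta-\theta')}.
\]
With $w_0=2e_z/D_z$ and $\psi_0=\cT_0^{-1}e_q$, we get
\[
\dot m_{z,j,q}=(j+1)\int w_0\,\eta e_q+\frac n{iz}\int\psi_0\,\partial_\theta(\eta e_z)-\int\psi_0\,\dot\cT w_0 .
\]
For $q\ne0$, this is
\[
\frac{4\pi}{D_z}\Big(j+1-\frac{zqD_z}{nD_q}-\frac{2\lambda+zq(R^{2n}+R^{2|q|})}{D_q}\Big)=\frac{4\pi}{D_z}(j+b_{z,q}).
\]
For $q=0$, the three terms are $4\pi/D_z$ times $j+1$, $0$ and $-1$. The final formula still holds, since $b_{z,0}=0$. Summing over $j$ gives (\ref{Q}).

To bound the remainder, write $\psi'=\psi_0'+\chi_1+\chi_2$, where $\chi_1$ is linear in $\eta$. Cauchy's estimates give $\|\chi_1\|_0\lesssim2^j\kappa$ and $\|\chi_2\|_0\lesssim2^j\kappa^2$. Set $f_1=(1+\eta)^n-1$ and $f_2=f_1-n\eta$, so that $\|f_i\|_1\le(n\kappa)^i(1+\kappa)^n$. The remainder of $m_{z,j,q}$ is
\[
\frac iz\int\big(\psi_0'f_2+\chi_1f_1+\chi_2(1+\eta)^n\big)e_z\,d\theta .
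\]
The last two terms are $O(2^j\kappa^2(1+\kappa)^n)$. In the first, $\psi_0'$ is a bounded multiple of $e_q$, so this term is
\[
\lesssim\frac{|\hat f_2(l)|}n\le\frac{n\kappa^2(1+\kappa)^n}{1+|l|}\le(1+j)\kappa^2(1+\kappa)^n .
\]
Finally, $n+j$ is at least $2$, is at least $|l|$, and has the parity of $l$. So $n+j\ge l^*$, and summing over $j$ gives the stated bound on each $e_z$. Distinct $e_z$ have orthogonal images, so it also holds in operator norm.
\end{proof}

\subsubsection{Size of the first-order term}

For $p\ge0$, define
\begin{equation}\label{Gp}
\cG_p(R)=\max_{z\ne0}\big(\mathcal F_{z,p-z}+\mathcal F_{z,-p-z}\big),
\end{equation}
where $\mathcal F_{z,q}=\|\cQ_{-z-q}e_z\|^2$. Explicitly,
\[
\mathcal F_{z,q}=\Big(\frac{4\pi|\gamma|R^{|z|}}{D_z}\Big)^2\,\frac2\pi\int_0^{\pi/2}\big|yI_q'(y)+b_{z,q}I_q(y)\big|^2dt,\qquad y=2kR\sin t .
\]

\begin{lem}\label{size}
Uniformly in $p\ge0$ and $0<R\le R_0$, we have $\cG_p(R)\asymp R^{2p^*}$. As $R\to0$, $\cG_p(R)\sim c_pR^{2p^*}$, where
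\[
\frac{c_p}{(4\pi|\gamma|)^2}=
\begin{cases}
9|k|^2,&p=0,\\
\max(2|k|^2,3|k|^4),&p=1,\\
\displaystyle\max_{1\le q\le p-1}\Big(\frac{2q+1-p}{p-q}\Big)^2\Big(\frac{|k|}2\Big)^{2q}\frac{(2q)!}{q!^4},&p\ge2.
\end{cases}
\]
\end{lem}

\begin{proof}
We have $D_z\asymp|z|$ and $|b_{z,q}|\lesssim|z|$. So $\mathcal F_{z,q}\lesssim R^{2|z|+2|q|}K^{|q|}/|q|!^2$ for $q\ne0$, and $\mathcal F_{z,0}\lesssim R^{2|z|+4}$. The maximum is therefore attained, and $\cG_p\lesssim R^{2p^*}$.

As $R\to0$, for $q\ne0$,
\[
\mathcal F_{z,q}=(4\pi|\gamma|)^2R^{2|z|+2|q|}\Big[\Big(\frac{|q|+1-z\,\mathrm{sgn}\,q}z\Big)^2\Big(\frac{|k|}2\Big)^{2|q|}\frac{(2|q|)!}{|q|!^4}+o(1)\Big],
\]
while $\mathcal F_{1,0}\sim\frac32(4\pi|\gamma|)^2|k|^4R^6$. Up to a common sign, the pairs $(z,q)$ of order $R^{2p^*}$ are $(1,-1)$ for $p=0$; $(1,0)$, $(1,-2)$ and $(2,-1)$ for $p=1$; and $(p-q,q)$, $1\le q<p$, for $p\ge2$. This gives the values of $c_p$, which are all positive.

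Each $\mathcal F_{z,q}$ is continuous and positive for $R>0$, because $yI_q'+bI_q$ never vanishes identically. Hence $\cG_p/R^{2p^*}$ is bounded below for each fixed $p$. For large $p$, take $(z,q)=(p-1,1)$. Then $|b_{z,1}|\gtrsim p$, $\|E_1(R)\|\gtrsim R$ and $\|RE_1'(R)\|\lesssim R$. Thus $\mathcal F_{p-1,1}\gtrsim R^{2p}$ uniformly.
\end{proof}

\subsubsection{Minimal resolving radius}

Let $\mathcal H_M$ be the set of real $\mathcal C^2$ functions with $\|h\|_1\le M$. The real coefficients of the mode $p\ge1$ are $h^1=\sqrt2\,\mathrm{Re}\,\hat h(p)$ and $h^2=\sqrt2\,\mathrm{Im}\,\hat h(p)$. For $p=0$, both are $\hat h(0)$. Define
\[
\mathcal R_p=\inf\ \sup_{h\in\mathcal H_M}\ \max_{i=1,2}\big(\mathbb E|h^i_{est}-h^i|^2\big)^{1/2},
\]
where the infimum is over all experiments and estimators. We say that the mode $p$ is \emph{resolved} if $\mathcal R_p<1$. For an unbiased estimator with circular Gaussian error, this is the criterion $\mathbb E|\hat h_{est}(p)-\hat h(p)|^2<1$ of \cite{AGG}. Put
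\[
\SNR=\Big(\frac\epsilon\sigma\Big)^2,\qquad\mu=\frac{\epsilon M^2}R+\Big(\frac{p+1}M\Big)^{1/2}.
\]
The second term of $\mu$ is small when the a priori bound leaves $\hat h(p)$ free to vary by much more than $1$.

\begin{thm}\label{main}
There are $\mu_0>0$ and $K$, depending only on $k,\beta,\gamma,R_0$, such that for all $p\ge0$, $0<R\le R_0$ and $\epsilon,M,\sigma>0$ with $\mu\le\mu_0$,
\[
\big((1+K\mu)\,\SNR\,\cG_p(R)+K\mu\big)^{-1/2}\le\mathcal R_p\le\big(\SNR\,\cG_p(R)\big)^{-1/2}+K\frac{\epsilon M^2}R .
\]
The upper bound is achieved with a single current $e^{iz\theta}$. In particular, for a larger $K$, the mode $p$ is resolved if $\SNR\,\cG_p(R)\ge1+K\mu$, and it is not resolved if $\SNR\,\cG_p(R)\le1-K\mu$.
\end{thm}

\begin{proof}
Let $\kappa=\epsilon M/R$. For small $\mu_0$ we have $\kappa\le\kappa_0$ and $p^*\kappa\le1$. The remainder in Proposition \ref{expansion} for $l=\pm p$ is then
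\begin{equation}\label{rem}
\lesssim\kappa^2R^{p^*+1}=\epsilon R^{p^*}\,\epsilon M^2/R .
\end{equation}

\emph{Upper bound.} Let $z$ attain the maximum in (\ref{Gp}), and put $y_\pm=\cQ_{\pm p}e_z$. Apply the current $e_z$, and set
\[
\hat h_{est}(p)=\frac{\langle Y-\cI_0e_z,y_+\rangle+\overline{\langle Y-\cI_0e_z,y_-\rangle}}{\epsilon\,\cG_p}.
\]
Only $\cI_\eta^{(\pm p)}$ contributes to these scalar products, and $\hat h(-p)=\overline{\hat h(p)}$. By (\ref{rem}) and Lemma \ref{size}, the bias is $O(\epsilon M^2/R)$. The noise is circular if $p\ge1$ and real if $p=0$. In both cases it has variance $(\SNR\,\cG_p)^{-1}$ in each $h^i$.

\emph{Lower bound.} Fix an experiment. For $p\ge1$, the parallelogram law gives
\[
\sum_j\|\cQ[\sqrt2\cos p\theta]g_j\|^2+\|\cQ[\sqrt2\sin p\theta]g_j\|^2
=\sum_j\|\cQ_pg_j\|^2+\|\cQ_{-p}g_j\|^2\le\cG_p .
\]
After a rotation exchanging the two coefficients, we may assume that
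\begin{equation}\label{half}
\sum_j\|\cQ[f]g_j\|^2\le\cG_p/2,\qquad f=\sqrt2\cos p\theta .
\end{equation}
For $p=0$, (\ref{half}) holds with $f=1$. Let $a=M/(2p+2)$ and $X=\sqrt a$, so that $1/X\lesssim\mu$. We construct $h_x\in\mathcal H_M$, $|x|\le X$, with first coefficient $x$ and with
\begin{equation}\label{der}
\|\partial_x\cI-\epsilon\cQ[f]\|\lesssim\epsilon\mu R^{p^*}.
\end{equation}
By (\ref{half}) and Lemma \ref{size}, the Fisher information of this family is at most $(1+K\mu)\SNR\,\cG_p$. The van Trees inequality then gives the lower bound.

Let $p\ge2$. A change in the amplitude of the mode would be seen at second order in $\cI^{(0)}_\eta$, which is much less damped than $\cI^{(p)}_\eta$. We therefore vary only the phase:
\[
h_x=\sqrt2\,a\sin(p\theta+t),\qquad x=a\sin t .
\]
These cells are rotations of one cell with $p$-fold symmetry. So $\cI_\eta^{(l)}$ vanishes unless $l=jp$, and then it depends on $t$ only through the factor $e^{ijt}$. By Proposition \ref{expansion},
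\[
\|\partial_t\cI-\epsilon\cQ[\partial_th_x]\|\lesssim\kappa^2R\sum_{j\ge1}j\big((1+\kappa)R\big)^{jp}\lesssim\epsilon\mu R^p .
\]
Moreover, $|dt/dx|\le1$ and $\partial_xh_x=f-\sqrt2\tan t\,\sin p\theta$, with $|\tan t|\lesssim1/X$. This proves (\ref{der}).

For $p=0$, take $h_x=x$. For $p=1$, take the disk of radius $R$ centered at $(\sqrt2\epsilon x,0)$. With $\tau=\epsilon x/R$, it has
\[
\eta=\sqrt2\,\tau\cos\theta+(1-2\tau^2\sin^2\theta)^{1/2}-1,
\]
so its first coefficient is $x$. In both cases $\|h_x\|_1\lesssim|x|$, hence $h_x\in\mathcal H_M$. Also, $\eta$ is holomorphic in $\tau$ for $|\tau|\le c$. We claim that $\|\cI_\eta-\cI_0\|\lesssim R^{p^*+1}$ for these $\tau$.

For $p=0$ this is clear from (\ref{series}). For $p=1$, the terms of (\ref{series}) with $n+j\ge3$ are $O(R^4)$. In the others, Lemma \ref{holo} allows us to replace $m_{z,1,q}$ by its value at $R=\lambda=0$, with an error $O(R)$. That value is a first moment of the jump on an insulating unit disk in a uniform field in the whole plane. Since the jump has mean zero, the moment is invariant under translation. It is thus independent of real $\tau$, and hence of complex $\tau$. The claim follows.

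Cauchy's estimates now give $\|\partial_\tau\cI-\partial_\tau\cI|_{\tau=0}\|\lesssim|\tau|R^{p^*+1}$. As $|\tau|\le\mu$ for $|x|\le X$, this proves (\ref{der}).
\end{proof}

Fix $p$, $M$ and the relative amplitude $\epsilon/R$, with $\mu\le\mu_0$. The \emph{minimal resolving radius} $R^\star(\SNR,p)$ is the infimum of the $R\le R_0$ for which the mode $p$ is resolved. Theorem \ref{main} and Lemma \ref{size} give the following at once.

\begin{cor}\label{radius}
If $\SNR\,\cG_p(R_0)\ge2$, then
\[
K^{-1/p^*}\le R^\star(\SNR,p)\,\SNR^{1/(2p^*)}\le K^{1/p^*},
\]
with $K$ independent of $p$. As $\SNR\to\infty$, all limit points of $c_p\,\SNR\,(R^\star)^{2p^*}$ lie in $[1-K\mu,1+K\mu]$.
\end{cor}

As $R\to0$, the function that plays the role of $\cG_p$ in \cite[Theorem 4.14]{AGG} is at most of order $R^{2p+2}$, for every choice of current. The exponent $2p^*$ gives a smaller radius for every $p\ne1$. For $p=1$, it shows that the radius predicted there cannot be reached from the optical data. The difference has two causes. First, the Fourier coefficients of $\Psi_1^{(1)}$ in \cite{AGG} omit some powers of $R$, such as the factor $R^{-2}$ in front of $h'\partial_\theta H$; this is why we recomputed the derivative. Second, for $p\ge2$ the best currents for small cells have $1\le|z|\le p-1$. The choice $|z|=p$ made in \cite{AGG} gives only the order $R^{2p+4}$.

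We now show that the term $\epsilon M^2/R$ in Theorem \ref{main} is necessary.

\begin{prop}\label{sharp}
For each $p\ge2$ there are $\kappa_p,K_p>0$ such that, if $R\le1/8$, $\epsilon M/R\le\kappa_p$ and $\sigma\ge K_pR^{p+2}$, then
\[
\mathcal R_p\ge\frac{\epsilon M^2}{100R}.
\]
\end{prop}

\begin{proof}
Let $n=p+1$ and $t=\epsilon M/(4R)$. Consider the two rescaled cells with polar equations $1\pm(t/n)\cos n\theta$ about the point $(t,0)$. Lemma \ref{sym}, applied with size $2R$, $r_0=1/2$ and $s=2$, shows that their data operators differ by $O_p(R^{p+2})$. This is at most $\sigma/2$ if $K_p$ is large.

A point $re^{i\theta}$ is seen from $(t,0)$ at distance $r-t\cos\theta+t^2\sin^2\theta/(2r)+O(t^3)$ and at angle $\theta+t\sin\theta/r+O(t^2)$. By the implicit function theorem, the polar equations about the origin are given, in $A^1$, by
\[
\eta^\pm=t\cos\theta\pm\frac tn\cos n\theta-\frac{t^2}2\sin^2\theta\mp t^2\sin\theta\sin n\theta+O_p(t^3).
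\]
For small $t$ we have $\|\eta^\pm\|_1\le4t$, so both deformations lie in $\mathcal H_M$. Their coefficients $h^1$ differ by
\[
\frac R\epsilon\,\frac{t^2}{\sqrt2}\,(1+O_p(t))=\frac{\epsilon M^2}{16\sqrt2\,R}\,(1+O_p(t)).
\]
The two-point bound concludes the proof, since $64\sqrt2<100$.
\end{proof}

Thus, if $\epsilon/R$ and $M$ are fixed with $\epsilon M/R\le\kappa_p$ and $\epsilon M^2\ge100R$, the mode $p$ cannot be resolved unless $\SNR$ is at least of order $R^{-2p-2}$. Even the exponent in Corollary \ref{radius} fails in that range.

\subsection{Resolution of general cells}

We return to the setting of Section \ref{assumptions}. The idea is to test the data against a polynomial that nearly vanishes on one of two competing membranes, as in the recovery of algebraic domains from moments \cite{LP}. Polynomials of high degree are too costly to produce optically. The finest scales are therefore probed by the currents instead.

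\begin{lem}\label{optical}
Let $m\ge1$ and $0<t<1$. There is a function $\vartheta$, with $|\vartheta-1|+|\nabla\vartheta|\lesssim t$ within distance $2$ of $\Omega$, that has the following property. For every polynomial $f$ of degree at most $m$, with $|f|\le1$ on the unit ball, there is $y\in\mathcal Y$ such that
\[
\langle E(x),y\rangle=f(\xi)\vartheta(x),\qquad\|y\|\le\big(m/(tR)\big)^{Km}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the probability density proportional to $(t^2-|\zeta|^2)_+^{m+1}$, and let $\vartheta(x)=\int e^{kx\cdot\zeta}\chi\,d\zeta$. Integration by parts gives
\[
f(\xi)\vartheta(x)=\int e^{kx\cdot\zeta}\,f\Big(\frac{-k^{-1}\nabla_\zeta-x_0}R\Big)\chi\,d\zeta .
\]
The coefficients of $f$ are at most $K^m$, and the derivatives of $\chi$ of order at most $m$ are at most $(2m/t)^{Km}$. The density of $\omega+\omega'$ is proportional to $|\zeta|^{-1}(4-|\zeta|^2)^{(d-3)/2}$, which is bounded below on the unit ball. Dividing by this density and conjugating gives $y$.
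\end{proof}

For an admissible shape $B$, write $U_\ell=\{\dist(\cdot,B)>\ell\}$.

\begin{lem}\label{electric}
There is $c_*>0$ with the following property. Let $0<\ell\le c_*$, and let $\varphi$ be a function on $\Sigma$ with $\|\varphi\|_\infty=1$ and $\ell^{1/2}\|\varphi\|_{\mathcal C^{1/2}}\le c_*$. Let $\mathfrak m$ be a measure supported within distance $\ell$ of $\Sigma$, with total variation at most $1/\ell$, such that $|\nabla\Gamma*\mathfrak m|\le c_*$ on $U_\ell$. Then there is a harmonic polynomial $H$ of degree at most $K/\ell$, with $|H|\le1$ for $|\xi|\le2$, such that
\[
\Big|\int H\,(\varphi\,ds+d\mathfrak m)\Big|\ge e^{-K/\ell}.
\]
\end{lem}

\begin{proof}
Let $b$ be the supremum of $|\nabla\mathcal S_0\varphi|$ outside $B$. Proposition \ref{rep}(i), with $R=\lambda=0$, gives $b\ge\|(\frac12+\cK_0^*)\varphi\|_\infty\gtrsim1$. By the maximum principle, $b$ is attained on $\Sigma$. Moving a distance $3\ell$ along the outer normal changes $\nabla\mathcal S_0\varphi$ by $O(c_*)$.

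For small $c_*$, the harmonic field $V=\nabla\Gamma*(\varphi\,ds+\mathfrak m)$ therefore satisfies $|V|\le2b$ on $U_\ell$, and $|V|\ge b/2$ at some point of $U_{2\ell}$. By Lemma \ref{prop}, some component of $V$ has modulus at least $e^{-K/\ell}$ at a point $\xi_0$ with $|\xi_0|\ge4$.

The corresponding component of $\nabla\Gamma(\xi_0-\cdot)$ is harmonic and uniformly bounded for $|\xi|<7/2$. Its Taylor polynomial of degree $n$ is harmonic, and approximates it on $|\xi|\le2$ with error $O((2/3)^n)$. Take $n$ to be a large multiple of $1/\ell$, and normalize.
\end{proof}

\begin{prop}\label{stability}
Let $C_1,C_2$ be admissible cells of size $R$, possibly with different centers. Suppose that $d_H(\partial C_1,\partial C_2)\ge Rn^{-s}$, with $n\ge1$. Then there is a harmonic polynomial $H$ of degree at most $Kn$ such that $g=\partial_\nu H\ne0$ satisfies
\[
\|(\cI_{C_1}-\cI_{C_2})g\|\ge R^{Kn}\|g\| .
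\]
\end{prop}

\begin{proof}
Put $\rho=d_H(\partial C_1,\partial C_2)/R$. We may assume that $\rho=\dist(\xi_*,\Sigma_1)$ for some $\xi_*\in\Sigma_2$, and we center the variable $\xi$ at the center of $C_2$. We shall find the following objects:
\begin{itemize}
\item a harmonic polynomial $H$ of degree at most $Kn$, with $|H|\le1$ for $|\xi|\le2$;
\item a test function $f\vartheta=\langle E,y\rangle$, with $\|y\|\le R^{-Kn}$;
\end{itemize}
such that the jumps $w_j$ created by $H$ satisfy
\begin{equation}\label{goal}
\Big|\int_{\Sigma_2}w_2f\vartheta\,ds-\int_{\Sigma_1}w_1f\vartheta\,ds\Big|\ge e^{-Kn}.
\end{equation}
This suffices. Indeed, the left side is $|\langle(\cI_{C_2}-\cI_{C_1})g,y\rangle|/(|\gamma|R^{d-1})$. Also, $\|g\|\le R^{-Kn}$ by the growth bound for polynomials, and constants can be absorbed since $R\le R_0<1$.

\emph{Case 1: $\rho\le\rho_0$, a small constant.} Decreasing $n$, we may assume that $\rho=n^{-s}$. Let $F_1$ be the defining function of $\Sigma_1$. Then $|F_1|\lesssim\rho$ on $\Sigma_2$ and $|F_1(\xi_*)|\gtrsim\rho$. The first coordinate $\xi^1$ has oscillation bounded below on the component of $\xi_*$. So $F_1$ and $\xi^1F_1$ cannot both be within a small multiple of $\rho$ of constants on that component. Hence one of them, which we call $\phi$, satisfies $\|P_2\phi\|_\infty\asymp\rho$.

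Interpolation between $\mathcal C^0(\Sigma_2)$ and $\mathcal C^s(\Sigma_2)$, together with Proposition \ref{rep}(i), shows that $\varphi=\cB_2\phi$ satisfies
\[
\|\varphi\|_\infty\asymp\rho,\qquad\|\varphi\|_{\mathcal C^{1/2}}\lesssim\rho\,n^{1/2}.
\]
Set $\ell=\tau/n$, where the constant $\tau$ is so small that $\ell^{1/2}\|\varphi\|_{\mathcal C^{1/2}}\le c_*\|\varphi\|_\infty$. Since $s\ge2$, we have $\rho/\ell\lesssim1/n$.

Let $m=\lceil n/\log n\rceil$. By Jackson's theorem with simultaneous approximation of derivatives \cite{BBL}, there is a polynomial $f$ of degree at most $m$ such that $|f-\phi|\lesssim m^{-s}$ and $|\nabla(f-\phi)|\lesssim m^{1-s}$ for $|\xi|\le2$. Apply Lemma \ref{optical} with $t=\rho$. As $m\log(m/t)\lesssim n$, we get $\|y\|\le R^{-Kn}$. The error $\psi=f\vartheta-\phi$ satisfies, for $|\xi|\le2$,
\[
\|\psi\|_\infty\lesssim\rho\log^sn,\qquad\|\nabla\psi\|_\infty\lesssim m^{1-s}.
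\]
Since $\phi=0$ on $\Sigma_1$, (\ref{dual}) shows that the difference in (\ref{goal}) equals
\[
\int H\,(\varphi\,ds+d\mathfrak m),\qquad
\mathfrak m=(\cB_2\psi)\,ds|_{\Sigma_2}-(\cB_1\psi)\,ds|_{\Sigma_1}.
\]
The total variation of $\mathfrak m$ is $O(\rho\log^sn)$. At a point at distance at least $\ell$ from $\Sigma_2$, the integrals of $|\nabla\Gamma|$ and $|\nabla^2\Gamma|$ over either surface are $O(\log n)$ and $O(1/\ell)$. By (\ref{T}) and Proposition \ref{rep}(ii), at such a point,
\[
|\nabla\Gamma*\mathfrak m|\lesssim\big(\rho^{1/3}\|\psi\|_\infty+\rho\|\nabla\psi\|_\infty\big)\log n+\frac\rho\ell\|\psi\|_\infty .
\]
This is $o(\rho)$ as $n\to\infty$. For small $\rho_0$, Lemma \ref{electric} applies to $\varphi$ and $\mathfrak m$ divided by $\|\varphi\|_\infty$, and gives (\ref{goal}).

\emph{Case 2: $\rho>\rho_0$.} We prove (\ref{goal}) with $n=1$. The function $\phi=(1-|\xi-\xi_*|/\rho_0)_+$ vanishes on $\Sigma_1$, and takes the values $0$ and $1$ on one component of $\Sigma_2$. Apply Lemma \ref{electric} to $\cB_2\phi/\|\cB_2\phi\|_\infty$, with $\mathfrak m=0$ and a fixed $\ell$. We obtain $H$ of bounded degree with $|\int_{\Sigma_2}w_2\phi|\ge c_1>0$. If $a$ is the rescaled center of $C_1$, then $\|w_2\|_{L^1}\lesssim1$ and $\|w_1\|_{L^1}\lesssim(1+|a|)^{\deg H}$.

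Choose a polynomial $f_0$ of bounded degree and size that approximates $\phi$ on the unit ball so well that $|\int w_2f_0|\ge3c_1/4$. Put $f=f_0\,(|\xi-a|/|a|)^{2j}$, with a fixed $j$ such that $2j>\deg f_0+\deg H$. For large $|a|$, we have $\int|w_1f|=O(1/|a|)$, and $f=f_0+O(1/|a|)$ on $\Sigma_2$. This choice works for $|a|\ge a_0$, a constant. For $|a|<a_0$, let $f$ instead approximate $\phi$ on $|\xi|\le a_0+1$.

In both situations $f$ has bounded degree and coefficients, $|\int w_2f-\int w_1f|\ge c_1/2$, and $\int|w_if|\lesssim1$ for $i=1,2$. Lemma \ref{optical}, with a small fixed $t$, gives (\ref{goal}).
\end{proof}

\begin{thm}\label{general}
Let $d\ge2$ and $s\ge2$, and let $L$ be large enough in terms of $d$ and $s$. There is $N_0$ such that, for all $0<R\le R_0$ and $\sigma=R^N$ with $N\ge N_0$,
\[
\inf\ \sup_C\ \mathbb E\,d_H(\partial C_{est},\partial C)\asymp R\,N^{-s}=R\Big(\frac{\log R}{\log\sigma}\Big)^s .
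\]
The infimum is over all experiments and estimators, and the supremum is over all admissible cells of size $R$.
\end{thm}

\begin{proof}
\emph{Upper bound.} As in \cite{AN}, we combine the stability estimate with a minimum distance estimator. Let $n=cN$. Take for $(g_j)$ an orthogonal basis of the space of currents that occur in Proposition \ref{stability}, with equal norms and $\sum\|g_j\|^2=1$. There are $O(N^d)$ of them. Put $\mathcal J(C)=(\cI_Cg_j)_j$. If $c$ is small and $N_0$ is large, the proposition gives
\begin{equation}\label{sep}
\|\mathcal J(C_1)-\mathcal J(C_2)\|<\sigma^{1/2}\quad\Longrightarrow\quad d_H(\partial C_1,\partial C_2)<Rn^{-s}.
\end{equation}

Let $\Pi$ project each component onto the polynomials in $\zeta$ of degree at most $K\log(1/\sigma)$. By Taylor expansion of $E$, $\|(I-\Pi)\mathcal J(C)\|\lesssim\sigma$. The rank of $\Pi$ is $O(\log^{2d}(1/\sigma))$. Choose finitely many admissible cells whose projected data form a $\sigma$-net of the bounded set of all projected data. Let $C_{est}$ minimize $\|\Pi(Y-\mathcal J(\cdot))\|$ among them. Then
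\[
\|\mathcal J(C_{est})-\mathcal J(C)\|\le2\sigma\|\Pi W\|+K\sigma .
\]
By Markov's inequality, the right side is less than $\sigma^{1/2}$ except with probability $O(\sigma\log^{2d}(1/\sigma))$. This probability is $O(R^{N/2})$, hence $O(RN^{-s})$. The error is always bounded by the diameter of $\Omega$, so (\ref{sep}) gives the upper bound.

\emph{Lower bound.} Let $F_0$ be a smooth radial defining function of the ball of radius $1/2$, and let $\theta$ be the polar angle in the first two coordinates. Let $\chi$ be a small smooth function, independent of $\theta$, supported in $1/4<|\xi|<3/4$ and away from the axis of rotation, and positive near $(1/2,0,\dots,0)$. For large $L$ and all integers $n\ge1$, the functions
\[
F_\pm=F_0\pm n^{-s}\chi\cos n\theta
\]
define admissible shapes. They have $n$-fold symmetry and are rotations of each other. Their boundaries are at distance $\gtrsim n^{-s}$, because $|F_-|\gtrsim n^{-s}$ at the zero of $F_+$ on the positive first axis.

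Since $R\le R_0<\min(r_1,1)$, we have $R/r_1\le R^c$. For $n=\lceil KN\rceil$, Lemma \ref{sym} shows that the two data operators differ by at most $\sigma/2$. The two-point bound finishes the proof.
\end{proof}

In terms of a resolving radius, let $p$ be large and ask for the accuracy $Rp^{-s}$, which corresponds to $p$ modes. Theorem \ref{general} shows that this accuracy is reached when $R\ge\sigma^{c/p}$, and that it cannot be reached when $R\le\sigma^{K/p}$.

\section{Conclusion}

We have found the resolution threshold of each mode of a deformed disk in the nonlinear model, a current and an estimator that attain it, and the range of deformations in which it is valid. For general cells and clusters, we have found the order of the optimal error as a function of the cell size and the noise level. The exact constants are obtained only for a planar cell near a disk concentric with $\Omega$. We have not computed them for a sphere or for other reference shapes.

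\appendix
\section{Propagation of smallness up to the membrane}

We need a three-spheres inequality in the supremum norm with no loss of a power of $\ell$. Inequalities of this kind go back to \cite{KM}. We give a direct proof of the form used above.

\begin{lem}\label{prop}
Let $B$ be admissible, let $\ell$ be small and let $t\ge0$. Suppose that $V$ is harmonic in $U_\ell$, that $|V|\le1$ there, and that $|V|\le e^{-t}$ for $|\xi|\ge4$. Then $|V|\le Ke^{-ct\ell}$ on $U_{2\ell}$.
\end{lem}

\begin{proof}
First let $V$ be harmonic in the unit ball, with $|V|\le1$, and with $|V|\le e^{-t}$ on the ball of radius $1/2$. We show that
\begin{equation}\label{ball}
|V(x)|\le Ke^{-ct(1-|x|)}.
\end{equation}
Fix a unit vector $e$. The function $f(\tau)=V(\tau e)$ extends holomorphically to $|\tau|<1$ through the Poisson kernel
\[
(1-\tau^2)\big((1-\tau e^{i\alpha})(1-\tau e^{-i\alpha})\big)^{-d/2},
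\]
where $\alpha$ is the angle from $e$. Put $Q=|1-\tau|/(1-|\tau|)\ge1$. Then
\[
|1-\tau^2|\le2Q(1-|\tau|^2),\qquad\big|1-|\tau|e^{\pm i\alpha}\big|\le3Q\,|1-\tau e^{\pm i\alpha}|.
\]
Comparison with the kernel at $|\tau|$ gives $|f(\tau)|\lesssim Q^{d+1}$. The same bound in the ball of radius $1/2$ gives $|f|\lesssim e^{-t}$ on $|\tau|=1/4$.

For $0<\delta\le1/2$, the function $f(\tau)(\delta/(1-\tau))^{d+1}$ is therefore $O(1)$ on $|\tau|=1-\delta/2$, and $O(e^{-t})$ on $|\tau|=1/4$. Hadamard's three-circles theorem at $\tau=1-\delta$ proves (\ref{ball}).

Now let $3r$ be less than the width of the tubular neighborhood of $\Sigma$, and let $\ell<r/2$. The exterior of $B$ retracts into $U_r$ along the normals, so $U_r$ is connected. Every point of $U_r$ can be joined to $\{|\xi|\ge5\}$ by a chain in $U_r$ with steps at most $r/8$. By a volume count, a shortest chain has a bounded number of steps. Applying (\ref{ball}) successively in the balls of radius $r/2$ centered along the chain gives $|V|\le Ke^{-ct}$ on $U_r$.

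Finally, let $\xi\in U_{2\ell}\setminus U_r$. Consider the ball of radius $2r-\ell$ centered on the normal through $\xi$, at distance $2r$ from $\Sigma$. It lies in $U_\ell$, its concentric half lies in $U_r$, and it contains $\xi$ at distance at least $\ell$ from its boundary. One more application of (\ref{ball}) completes the proof.
\end{proof}

\end{document}
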